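\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\SW}{\textup{\textsc{Sw}}}
\newcommand{\UA}{\textup{\textsc{Ua}}}
\newcommand{\ROB}{\textup{\textsc{Rob}}}
\newcommand{\OPT}{\textup{\textsc{Opt}}}
\newcommand{\MIX}{\textup{\textsc{Mix}}}
\newcommand{\Gap}{\operatorname{Gap}_{n,Q}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\eps}{\varepsilon}

\title{Sharp Bounds for Anonymous Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
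\maketitle

\begin{abstract}
An anonymous contract pays each successful agent an amount that depends only on how many agents succeed. Br\"ustle, D\"utting, Leonardi, Ponitka and Russo showed that, under limited liability and in the best pure equilibrium, such contracts lose a factor $\Theta(\min\{n,\log(Qn)\})$ against the social welfare. Here $n$ is the number of agents and $Q$ is the spread of their success probabilities.

We determine this factor exactly, for every $n$ and $Q$. It is an explicit number $\Gamma(n,Q)$, and uniform contracts achieve it. We then remove limited liability from the impossibility result: if the guarantee must hold in every equilibrium, contracts with arbitrary fines still lose a factor $\Theta(\Gamma)$, and $(1-o(1))\Gamma$ when $\ln Q=o(n)$. In particular, there are instances where the principal extracts the whole welfare in her favorite equilibrium, but can guarantee only an $O(1/n)$ fraction of it.

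Mixed equilibria do improve on $\Gamma$. Under limited liability their factor is asymptotic to $n(1-Q^{-1/n})+\frac12\ln n$, uniformly in $Q$, whereas $\Gamma$ is asymptotic to $n(1-Q^{-1/n})+\ln n$. Without limited liability their factor is $1$.
\end{abstract}

\section{Introduction}

A principal offers work to $n$ agents and observes the outcome of each one. Agent $i$ may pay a cost $c_i$ to succeed with probability $q_i$, and every success is worth $1$ to the principal. With personalized payments she collects the entire social welfare \cite{CMG23}, but she then pays different amounts for the same result. Br\"ustle, D\"utting, Leonardi, Ponitka and Russo \cite{BDLPR26} proposed to rule this out by using \emph{anonymous contracts}: if $j$ agents succeed, each of them receives $w_j$. The contract has \emph{limited liability} if all $w_j\ge0$, and it is \emph{uniform} if all $w_j$ are equal.

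The main result of \cite{BDLPR26} bounds the \emph{gap}, the worst-case ratio of welfare to the principal's utility, in terms of the spread $Q=\max_i q_i/\min_i q_i$. Uniform contracts have gap at most $\min\{n,1+\ln(Qn)\}$. Under limited liability, general anonymous contracts have gap $\Omega(\min\{n,\log Q\})$, and at least the harmonic number $H_n$, even in their best pure equilibrium. Without limited liability the gap drops to $O(\log n)$, and to $1$ if the probabilities are distinct.

These bounds leave open whether non-uniform payments help in the worst case. For example, they place the limited-liability gap between $11/6$ and $3$ when $n=3$ and $Q=4$, and between $n/4$ and $n$ when $Q$ is unbounded. We show that the answers are $9/4$ and $n$. The bounds also leave open the role of equilibrium selection. The guarantee for uniform contracts holds in every equilibrium, while the guarantees without limited liability are proved for one chosen equilibrium.

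\subsection{Our Contributions and Techniques}

Our results are summarized in Table~\ref{tab:results}. They are expressed through
\begin{equation}\label{eq:defs}
h(\bx)=\sum_{k=1}^n\frac{x_k}{x_1+\dots+x_k},\qquad
\Gamma(n,Q)=\max_{\bx\in[1,Q]^n}h(\bx),\qquad
\Lambda(n,Q)=n\bigl(1-Q^{-1/n}\bigr).
\end{equation}
The function $h$ comes from \cite{BDLPR26}, where its maximum is identified as the gap of \emph{uniform} contracts. Note that $\Lambda=\Theta(\min\{n,\ln Q\})$, and that $\Lambda=(1-o(1))\ln Q$ when $\ln Q=o(n)$.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccc}
 & worst equilibrium & best pure & best mixed\\ \hline
with limited liability & $\Gamma$ & $\Gamma$ & $\sim\Lambda+\frac12\ln n$\\
without limited liability & $\Theta(\Gamma)$, and $\sim\Gamma$ if $\ln Q=o(n)$ & $H_n$ & $1$
\end{tabular}
\caption{The gap of anonymous contracts with $n$ agents and spread at most $Q$. The sign $\sim$ refers to $n\to\infty$, where $\Gamma\sim\Lambda+\ln n$. The entry $H_n$, and the order of magnitude of the first two entries of the top row, follow from \cite{BDLPR26}.}
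\label{tab:results}
\end{table}

\paragraph{Results With Limited Liability.} We first close the distance between the upper and lower bounds.

\medskip
\noindent\textbf{Theorem (Exact Gap, Theorem~\ref{thm:exact}).} For all $n$ and $Q$, the gap of anonymous contracts with limited liability is exactly $\Gamma(n,Q)$. Thus uniform contracts are exactly optimal in the worst case.
\medskip

The reason is that, when probabilities are small, nonnegative payments cannot give a more reliable agent a noticeably higher expected payment per success. We also give a formula for $\Gamma$, and an elementary expression that is within an additive $4$ of it for all $n$ and $Q$ (Proposition~\ref{prop:gamma}).

The principal can do better if agents randomize. Payments that grow geometrically with the number of successes lead high-cost agents to work with small probability, and these agents then earn more per success than the others.

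\medskip
\noindent\textbf{Theorem (Mixed Equilibria, Theorem~\ref{thm:mixed}).} Under limited liability, the gap for the best mixed equilibrium is $(1+o(1))(\Lambda+\frac12\ln n)$, uniformly in $Q$.

\paragraph{Results Without Limited Liability.} For the best pure equilibrium we find the optimal utility on every instance. The gap for a given probability vector is $H_m$, where $m$ is the largest number of agents who share a probability (Theorem~\ref{thm:best}). This contains the two cases $m=1$ and $m=n$ treated in \cite{BDLPR26}. Our most involved result shows that this benefit of fines rests on equilibrium selection.

\medskip
\noindent\textbf{Theorem (Impossibility without Limited Liability, Theorem~\ref{thm:robust}).} With arbitrary real payments, the gap for the worst pure equilibrium is $\Theta(\min\{n,\log(Qn)\})$. It is $(1-o(1))\Gamma(n,Q)$ when $\ln Q=o(n)$, and it is $\Omega(\min\{n,\log Q\})$ even for distinct probabilities.
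\medskip

The proof uses a potential function. If a contract is profitable in all equilibria, it must keep two unprofitable agents out of all of them. We show that this alone forces its prices to be nearly monotone. We then insert low-surplus agents, following the ruler sequence, so that some equilibrium has only one group of agents paying a significant price.

One constant remains undetermined: the leading constant of this last gap when $\ln Q=\Omega(n)$. We show that the gap is not asymptotic to $\Gamma$ once $Q$ is large enough (Proposition~\ref{prop:largeQ}).

\subsection{Related Work}

\paragraph{Anonymous and Equal-Pay Contracts.} The closest work is \cite{BDLPR26}. From it we take the model, the analysis of uniform contracts, and the instances that are tight for uniform contracts. Logarithmic gaps for a single contract offered to several agent types appear in \cite{GSW21}, and the harmonic-sum argument is familiar from digital goods auctions \cite{GHKSW06}. Equal payments in the different model with one joint outcome are studied in \cite{FGPS26,DLS26}.

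\paragraph{Equilibrium Selection.} For joint outcomes, Babaioff, Feldman and Nisan \cite{BFN10} study how much the principal gains from mixed equilibria. D\"utting, Ezra, Feldman and Kesselheim \cite{DEFK25} relate the best pure equilibrium to the best and worst coarse correlated equilibria. Winter \cite{Win04} shows that unique implementation can make unequal pay optimal for identical agents. These works allow personalized payments.

\paragraph{Tools.} The game induced by an anonymous contract has the form of a Bernoulli congestion game, and our potential is the expected Rosenthal potential \cite{Ros73} used for such games in \cite{CSSS19}. Our interpolation lemma extends the invertibility lemma of \cite[Section 5.2]{BDLPR26}. It is in the spirit of surplus extraction \cite{CM88} and of discrimination through symmetric auctions \cite{DP17}.

\section{Model and Preliminaries}

There are $n\ge2$ agents. If agent $i$ works, he pays $c_i\ge0$ and succeeds with probability $q_i\in(0,1]$, independently of the others. Otherwise he pays nothing and fails. His \emph{surplus} is $s_i=q_i-c_i$ and his \emph{margin} is $\mu_i=s_i/q_i\le1$. As in \cite{BDLPR26}, the surplus may be negative. The welfare is $\SW=\sum_i\max\{s_i,0\}$, which we assume to be positive. We write $[k]=\{1,\dots,k\}$, $q(S)=\sum_{i\in S}q_i$, $s(S)=\sum_{i\in S}s_i$ and $F_k=q([k])$. We use $S+i$ and $S-i$ for adding and removing an agent.

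\subsection{Prices and Equilibria}

Fix a contract $\bw\in\R^n$. We describe a mixed profile by the vector $\by$, where $y_i\in[0,q_i]$ is the overall probability that $i$ succeeds. Let $X_{-i}$ be the number of successes among the other agents. The \emph{price} of agent $i$ is the expected share of his success that the principal keeps:
\[
\pi_i=\E\bigl[1-w_{1+X_{-i}}\bigr].
\]
It does not depend on $y_i$. Agent $i$ has utility $y_i(\mu_i-\pi_i)$, and the principal has utility $u_p=\sum_i y_i\pi_i$. Hence $\by$ is a Nash equilibrium if and only if, for all $i$,
\begin{equation}\label{eq:NE}
y_i>0\ \Longrightarrow\ \pi_i\le\mu_i,
\qquad\text{and}\qquad
y_i<q_i\ \Longrightarrow\ \pi_i\ge\mu_i .
\end{equation}
A pure Nash equilibrium (PNE) has $y_i\in\{0,q_i\}$ for all $i$. We identify it with its set of working agents.

\subsection{Benchmarks}

Let $\ROB$, $\OPT$ and $\MIX$ be the supremum, over anonymous contracts, of the principal's utility in the worst PNE, the best PNE and the best mixed equilibrium, respectively. A superscript $+$ means that $\bw\ge0$ is required, and $\pm$ means that it is not. Let $\UA$ be the analogue of $\ROB^+$ for uniform contracts. With either superscript,
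\[
\UA\le\ROB\le\OPT\le\MIX\le\SW .
\]
For a benchmark $\mathcal B$, let $\Gap(\mathcal B)$ be the supremum of $\SW/\mathcal B$ over instances with $n$ agents and spread at most $Q$. The following known bound applies to all of these benchmarks. We recall its proof.

\begin{lemma}[Uniform Contracts, \cite{BDLPR26}]\label{lem:uniform}
If $\mu_1\ge\dots\ge\mu_n$, then $\UA\ge\mu_kF_k$, and hence $s_k\le\UA\cdot q_k/F_k$, for every $k$. Consequently
\[
\Gap(\UA)\le\Gamma(n,Q)\le\min\{n,1+\ln(Qn)\}.
\]
\end{lemma}

\begin{proof}
Since $\mu_1>0$, it suffices to treat $\mu_k>0$. Pay $1-\mu_k+\eps$ per success, with $0<\eps<\mu_k$. The first $k$ agents strictly prefer to work, and each success earns the principal $\mu_k-\eps$. Let $\eps\to0$. Summing the bounds on $s_k$ gives $\SW\le h(\bq)\UA$, and $h$ is invariant under scaling. Finally, $q_k/F_k\le\min\{1,\ln(F_k/F_{k-1})\}$ for $k\ge2$.
\end{proof}

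\section{Structural Insights on Prices}

\subsection{Prices under Limited Liability}

Nonnegative payments make the price an increasing and concave function of $y_i$, up to a correction that vanishes for small probabilities. The exact statement uses odds.

\begin{lemma}[Shape of Prices]\label{lem:shape}
Let $\bw\ge0$ and $\by\in[0,1)^n$. Put $z_i=y_i/(1-y_i)$ and $g_i=(1-y_i)(1-\pi_i)$.
\begin{enumerate}
\item[(a)] If $y_i\le y_j$, then $g_i\ge g_j$.
\item[(b)] If $y_i\le y_j\le y_k$, then $(z_k-z_i)g_j\le(z_k-z_j)g_i+(z_j-z_i)g_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the indices are distinct. Expanding the expectation gives
\[
g_i=\prod_{t\in[n]}(1-y_t)\cdot\sum_{T\subseteq[n]-i}w_{|T|+1}\prod_{t\in T}z_t .
\]
Thus $g_i=\alpha+\beta z_j$ and $g_j=\alpha+\beta z_i$ for some $\alpha,\beta\ge0$, which proves (a). Likewise $g_i=\alpha'+\beta'(z_j+z_k)+\gamma'z_jz_k$, and symmetrically for $g_j$ and $g_k$, with the same $\alpha',\beta',\gamma'\ge0$. The right side of (b) minus its left side is then $\gamma'(z_j-z_i)(z_k-z_j)(z_k-z_i)\ge0$.
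\end{proof}

\subsection{Geometric Contracts}

For a profile $\by$ and $\theta>0$ we have $\E[(1+\theta)^{X_{-i}}]=\prod_{t\ne i}(1+\theta y_t)$. Therefore the \emph{geometric contract}
\begin{equation}\label{eq:geo}
w_j=\frac{(1+\theta)^{j-1}}{\prod_{t\in[n]}(1+\theta y_t)}
\qquad\text{satisfies}\qquad
1-\pi_i=\frac1{1+\theta y_i}\quad\text{at }\by .
\end{equation}
These contracts have limited liability. Their linear combinations produce every price vector that symmetry allows.

\begin{lemma}[Interpolation]\label{lem:interp}
A vector $(\pi_1,\dots,\pi_n)$ is the price vector of some $\bw\in\R^n$ at $\by$ if and only if $\pi_i=\pi_j$ whenever $y_i=y_j$.
\end{lemma}

\begin{proof}
If $y_i=y_j$, then $X_{-i}$ and $X_{-j}$ have the same distribution, which gives necessity. For sufficiency, let $Y=\{y_1,\dots,y_n\}$. Since $1-\pi_i$ is linear in $\bw$, it is enough that the vectors $(1/(1+\theta y))_{y\in Y}$, for $\theta>0$, span $\R^Y$. Suppose that $\sum_{y\in Y}\alpha_y/(1+\theta y)=0$ for all $\theta>0$. This rational function then vanishes identically. The poles $-1/y$ are distinct, so $\alpha_y=0$ for all $y>0$. The coefficient of $y=0$, if present, then vanishes too.
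\end{proof}

\subsection{Potential and Prefixes}

Let $X_S$ be the number of successes when exactly the agents in $S$ work. For any $\bw\in\R^n$ define
\[
P(S)=\E\Bigl[\sum_{j=1}^{X_S}(1-w_j)\Bigr],\qquad
\Phi(S)=s(S)-P(S),\qquad
\pi(S)=\E[1-w_{1+X_S}]\quad(S\ne[n]).
\]
Every agent $i\notin S$ faces the same price $\pi(S)$, and
\begin{equation}\label{eq:increment}
P(S+i)-P(S)=q_i\,\pi(S).
\end{equation}
We say that agent $i\in S$ \emph{pays} $p_i(S)=q_i\pi(S-i)=P(S)-P(S-i)$, so that $u_p=\sum_{i\in S}p_i(S)$. His utility is $s_i-p_i(S)=\Phi(S)-\Phi(S-i)$. Thus $\Phi$ is an exact potential (compare \cite{CSSS19}), and its maximizers are PNEs. For distinct $i,j\in S$, equation \eqref{eq:increment} gives
\begin{equation}\label{eq:swap}
p_j(S)-p_i(S)=P(S-i)-P(S-j)=(q_j-q_i)\,\pi(S-i-j).
\end{equation}

\begin{lemma}[Equilibria inside a Prefix]\label{lem:prefix}
Let $\mu_1\ge\dots\ge\mu_n$. If $S\subsetneq[k]$ and no agent of $[k]$ gains by deviating from $S$, then $S$ is a PNE.
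\end{lemma}

\begin{proof}
Take $i\in[k]\setminus S$. Then $\pi(S)\ge\mu_i\ge\mu_j$ for all $j>k$.
\end{proof}

\section{Sharp Bounds With Limited Liability}\label{sec:LL}

\subsection{The Exact Gap for Pure Equilibria}

\begin{theorem}[Exact Gap]\label{thm:exact}
For all $n\ge2$ and $Q\ge1$,
\[
\Gap(\OPT^+)=\Gap(\ROB^+)=\Gap(\UA)=\Gamma(n,Q).
\]
\end{theorem}

The key step is that the instances of \cite[Section 4.3]{BDLPR26}, which are tight for uniform contracts, are nearly tight for all contracts once the probabilities are small.

\begin{lemma}\label{lem:hard}
Let $q_1\le\dots\le q_n<1$, and choose the costs so that $\mu_k=q_1/F_k$. Then $\SW=q_1h(\bq)$ and $\OPT^+\le q_1+q_nF_n$.
\end{lemma}

\begin{proof}
The formula for $\SW$ is immediate. Let $S$ be a nonempty PNE of some $\bw\ge0$, and let $k=\max S$. By Lemma~\ref{lem:shape}(a) and \eqref{eq:NE}, every $i\in S$ satisfies
\[
1-\pi_i\ge g_i\ge g_k\ge(1-q_k)(1-\mu_k)\ge1-q_k-\mu_k .
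\]
Hence $u_p\le F_k(\mu_k+q_k)\le q_1+q_nF_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Lemma~\ref{lem:uniform}, it suffices to show that $\Gap(\OPT^+)\ge\Gamma$. Let $\bx$ maximize $h$ on $[1,Q]^n$. As observed in \cite{BDLPR26}, $\bx$ is nondecreasing. Indeed, consecutive entries $a,b$ that follow a prefix of sum $F$ contribute
\[
\frac{a+b}{F+a+b}+\frac{ab}{(F+a)(F+a+b)}
\]
to $h$, and this is larger when the smaller entry comes first. Lemma~\ref{lem:hard} with $\bq=\eps\bx$ now gives $\SW/\OPT^+\ge\Gamma/(1+\eps nQ^2)$. Let $\eps\to0$.
\end{proof}

The next proposition evaluates $\Gamma$. Its proof is in Appendix~\ref{app:LL}.

\begin{proposition}[Value of the Gap]\label{prop:gamma}
For all $n\ge2$ and $Q\ge1$,
\begin{equation}\label{eq:formula}
\Gamma(n,Q)=\max\Bigl\{H_u+r\Bigl(1-\frac1\rho\Bigr)+\sum_{j=1}^{v}\frac{Q}{u\rho^r+jQ}\Bigr\}.
\end{equation}
The maximum is over integers $u\ge1$ and $r,v\ge0$ with $u+r+v=n$, and over $\rho>1$ with $1\le u(\rho-1)\rho^{j}\le Q$ for all integers $0\le j<r$. Moreover, with $V=\min\{n,\max\{1,(n/\ln Q)^2\}\}$, where $V=n$ if $Q=1$,
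\begin{equation}\label{eq:estimate}
\bigl|\Gamma(n,Q)-\Lambda(n,Q)-\ln V\bigr|\le4 .
\end{equation}
\end{proposition}

We will use the following consequence of $t-t^2/2\le1-e^{-t}\le t$ and the monotonicity of $\Lambda$ in $Q$:
\begin{equation}\label{eq:regimes}
\ln Q-\tfrac12\le\Lambda\le\ln Q\quad\text{if }\ln Q\le\sqrt n,
\qquad\qquad
\Lambda\ge\sqrt n-\tfrac12\quad\text{otherwise.}
\end{equation}
Together with \eqref{eq:estimate}, it shows that $\Gamma=(1+o(1))(\Lambda+\ln n)$ as $n\to\infty$, uniformly in $Q$.

\subsection{The Gap for Mixed Equilibria}

Randomization by the agents halves the term $\ln n$ and leaves the term $\Lambda$ unchanged.

\begin{theorem}[Mixed Equilibria]\label{thm:mixed}
As $n\to\infty$, uniformly in $Q\ge1$,
\[
\Gap(\MIX^+)=(1+o(1))\Bigl(\Lambda(n,Q)+\frac12\ln n\Bigr).
\]
\end{theorem}

The upper bound comes from averaging over geometric contracts.

\begin{lemma}[Guarantee of Geometric Contracts]\label{lem:mixupper}
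$\Gap(\MIX^+)\le\ln(Q\sqrt n)+\frac12\ln\bigl(2+2\ln(Qn)\bigr)+3$.
\end{lemma}

\begin{proof}
Put $Z=\MIX^+$. By Lemma~\ref{lem:uniform}, each $s_i$ is at most $Z$, and the agents with margin above $1/2$ have total surplus at most $2Z$. Let $G=\{i:0<\mu_i\le1/2\}$.

For $\theta>0$, let $y_i$ be the largest $y\in[0,q_i]$ with $\theta y/(1+\theta y)\le\max\{\mu_i,0\}$. Under the contract \eqref{eq:geo} we have $\pi_i=\theta y_i/(1+\theta y_i)\ge0$, so \eqref{eq:NE} holds. Therefore $f(\theta):=\sum_{i\in G}y_i\pi_i\le Z$.

For $i\in G$ put $\theta_i=\mu_i/(q_i(1-\mu_i))$. Then $y_i\pi_i$ equals $\theta q_i^2/(1+\theta q_i)$ for $\theta\le\theta_i$, and $s_i\theta_i/\theta$ for $\theta\ge\theta_i$. Hence
\[
\int_0^\infty f(\theta)\,\frac{d\theta}\theta=\sum_{i\in G}\Bigl(q_i\ln\frac1{1-\mu_i}+s_i\Bigr)\ge2s(G)\ge2\,\SW-4Z .
\]
On the other hand, each $i\in G$ satisfies
\[
y_i\pi_i\le\theta q_{\max}^2
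\qquad\text{and}\qquad
y_i\pi_i=\frac{\pi_i^2}{\theta(1-\pi_i)}\le\frac{2\mu_i^2}\theta\le\frac{2Zs_i}{\theta q_{\min}^2}.
\]
So $f(\theta)\le Z\min\{\theta/\theta_-,\,1,\,\theta_+/\theta\}$, where $\theta_-=Z/(nq_{\max}^2)$ and $\theta_+=2\,\SW/q_{\min}^2$. The integral is thus at most $Z(2+\ln(\theta_+/\theta_-))$, and
\[
\SW/Z\le3+\tfrac12\ln\bigl(2nQ^2\,\SW/Z\bigr).
\]
On the right, use $\SW/Z\le1+\ln(Qn)$ from Lemma~\ref{lem:uniform}.
\end{proof}

For the lower bound we again let the probabilities tend to zero. Fix $\bx\in[1,Q]^n$ and margins $\mu_i\le1$, at least one of them positive. A \emph{limit outcome} consists of numbers $y_i\in[0,x_i]$ and $\pi_i\in\R$, and a linear order $\preceq$ on the agents, with three properties. Condition \eqref{eq:NE} holds with $x_i$ in place of $q_i$. Both $y_i$ and $\pi_i$ are nondecreasing along $\preceq$. Finally,
\begin{equation}\label{eq:concave}
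(y_k-y_i)\pi_j\ge(y_k-y_j)\pi_i+(y_j-y_i)\pi_k\qquad\text{whenever }i\preceq j\preceq k .
\end{equation}
Agent $i$ \emph{contributes} $y_i\pi_i$, and the \emph{value} of the outcome is the sum of the contributions.

\begin{lemma}\label{lem:limit}
If every limit outcome has value at most $U$, then $\Gap(\MIX^+)\ge\sum_i\max\{x_i\mu_i,0\}/U$.
\end{lemma}

\begin{proof}
Consider the instances with $\bq=\eps\bx$ and the given margins. Take a sequence $\eps\to0$, with contracts $\bw\ge0$ and equilibria such that $u_p\ge0$ and $u_p/\eps\to\limsup_{\eps\to0}\MIX^+/\eps$. The prices are at most $1$. They are also bounded below: either $\pi_i\ge\mu_i$, or $y_i=q_i$, in which case $u_p\ge0$ gives $x_i\pi_i\ge-\sum_tx_t$.

Pass to a subsequence along which one fixed order sorts the $y_i$, and all $y_i/\eps$ and $\pi_i$ converge. Condition \eqref{eq:NE} passes to the limit. In Lemma~\ref{lem:shape}, $g_i$ has the same limit as $1-\pi_i$, and $z_i/\eps$ has the same limit as $y_i/\eps$. So the limits form a limit outcome, and $\limsup\MIX^+/\eps\le U$.
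\end{proof}

A \emph{ladder} with parameters $\rho>1$ and $\eta\in(0,1]$ is a group of agents with $x_i=1,\rho,\rho^2,\dots$ and $x_i\mu_i=\eta$.

\begin{lemma}\label{lem:ladder}
In a limit outcome, list the agents of a ladder that have $y_i>0$ in decreasing $\preceq$-order, numbering the positions from $0$. The agent in position $j$ contributes at most $\eta\rho^{-j}$.
\end{lemma}

\begin{proof}
Among the agents in positions $0,\dots,j$, let $\rho^t$ and $\rho^{t'}$ be the smallest and largest values of $x_i$. Then $t'-t\ge j$. By monotonicity and \eqref{eq:NE}, the agent in position $j$ has $y_i\le\rho^t$ and $\pi_i\le\eta\rho^{-t'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Suppose first that $\ln Q>\sqrt n$. Let all $n$ agents form a ladder with $\rho=Q^{1/n}$ and $\eta=1$. Lemmas~\ref{lem:limit} and~\ref{lem:ladder} give the lower bound $n(1-1/\rho)=\Lambda$. The upper bound $\Gamma\le\Lambda+\ln n+4$ matches it asymptotically, by \eqref{eq:regimes}.

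Now let $\ln Q\le\sqrt n$. By Lemma~\ref{lem:mixupper} and \eqref{eq:regimes}, only the lower bound remains. Fix $\eta\in(0,1)$ and let $n$ be large in terms of $\eta$. We use three groups of agents.
\begin{itemize}
\item A ladder with parameters $\rho=1+\eta$ and $\eta$, containing all powers of $\rho$ in $[1,Q]$.
\item A \emph{crowd} with one agent for each integer $i$ with $i_0<i\le\eta n/(2\ln n)$, where $i_0=\lceil\eta^{-4}\rceil$. Crowd agent $i$ has $x_i=Q$ and $Q\mu_i=1/(2i)$.
\item The remaining agents, at least $n/2$ of them, are \emph{unprofitable}. They have $x_i=Q$ and $Q\mu_i=-\gamma$, where $\gamma=(\ln n)/n$.
\end{itemize}
Then $\sum_i\max\{x_i\mu_i,0\}\ge\ln Q+(\frac12-o(1))\ln n$. As $\eta$ is arbitrary, it suffices to show that each limit outcome has value at most $(1+\eta)(1+2\eta)$.

Let $k$ be the last agent in the order $\preceq$, and put $\beta=Q\pi_k$. If $\beta\le0$, the value is at most $0$. So let $\beta>0$, and note that each agent contributes at most $\beta$. Let $a$ be the first unprofitable agent in the order. By \eqref{eq:NE}, the unprofitable agents together contribute at most $-y_a(\ln n)/(2Q)$.

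Consider a crowd agent $i$ with $y_i>y_a$. Then $a\preceq i\preceq k$ and $\pi_i\le\mu_i$. Also $y_a<Q$, so $\pi_a\ge-\gamma/Q$. From \eqref{eq:concave} and $\gamma\le\eta/(2i)$ we obtain
\[
(y_i-y_a)\pi_k\le(y_k-y_a)\pi_i-(y_k-y_i)\pi_a\le Q\mu_i+\gamma\le\frac{1+\eta}{2i}.
\]
The resulting bound on $(y_i-y_a)\pi_k$ is trivial if $y_i\le y_a$. Since $y_i\pi_i\le\min\{\beta,y_i\mu_i\}$, every crowd agent satisfies
\[
y_i\pi_i\le\frac{y_a}{2iQ}+(1+\eta)\min\Bigl\{\beta,\frac1{4i^2\beta}\Bigr\}.
\]
The first terms sum to at most $y_a(\ln n)/(2Q)$. Hence the crowd and the unprofitable agents together contribute at most
\[
(1+\eta)\int_{i_0}^\infty\min\Bigl\{\beta,\frac1{4t^2\beta}\Bigr\}\,dt\le(1+\eta)\min\Bigl\{1,\frac1{4i_0\beta}\Bigr\}.
\]
If $\beta\ge\eta^3$, this is at most $(1+\eta)\eta$, and the ladder adds at most $\sum_{j\ge0}\eta\rho^{-j}=1+\eta$. If $\beta<\eta^3$, it is at most $1+\eta$, and the ladder adds at most
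\[
\sum_{j\ge0}\min\{\beta,\eta\rho^{-j}\}\le\sum_{j\ge0}\eta^2\rho^{-j/2}\le2\eta(1+\eta).\qedhere
\]
\end{proof}

\section{Sharp Bounds Without Limited Liability}\label{sec:noLL}

\subsection{The Best Equilibrium}

Partition the agents into \emph{classes} of equal success probability. Let $s_{C,1}\ge s_{C,2}\ge\dots$ be the surpluses in class $C$, and put $v_C=\max\{0,\max_kk\,s_{C,k}\}$.

\begin{theorem}[Best Equilibria]\label{thm:best}
On every instance, $\OPT^\pm=\sum_Cv_C$ and $\MIX^\pm=\SW$. For fixed $\bq$ with largest class size $m$, the maximum of $\SW/\OPT^\pm$ over all costs is $H_m$.
\end{theorem}

\begin{proof}
If $k\ge1$ agents of $C$ work in a PNE, they all pay the same amount, and it is at most $s_{C,k}$. So $\OPT^\pm\le\sum_Cv_C$. Conversely, in each class with $v_C=k\,s_{C,k}>0$, let the best $k$ agents work at price $s_{C,k}/q_i$. Let all other agents be idle, at price $1$. Lemma~\ref{lem:interp} provides a contract with these prices, and \eqref{eq:NE} holds.

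Since $s_{C,k}\le v_C/k$, we have $\SW\le H_m\OPT^\pm$. Equality holds if a largest class, of probability $q$, has surpluses $q,q/2,\dots,q/m$ and all other surpluses are zero.

For mixed equilibria, give the agents with $s_i>0$ pairwise distinct values $y_i\in[(1-\eps)q_i,q_i]$ and prices $\mu_i$. Give the others $y_i=0$ and price $1$. By Lemma~\ref{lem:interp} this is an equilibrium of some contract, and $u_p\ge(1-\eps)\SW$.
\end{proof}

\subsection{The Worst Equilibrium}

\begin{theorem}[Impossibility without Limited Liability]\label{thm:robust}
\leavevmode
\begin{enumerate}
\item[(a)] If $n\to\infty$ and $\ln Q=o(n)$, then $\Gap(\ROB^\pm)=(1-o(1))\,\Gamma(n,Q)$.
\item[(b)] For all $n\ge2$ and $Q>1$, some instance with distinct probabilities and spread at most $Q$ has $\OPT^\pm=\SW=\Omega(\min\{n,\log Q\})\cdot\ROB^\pm$.
\item[(c)] For all $n\ge2$ and $Q\ge1$, $\Gap(\ROB^\pm)=\Theta(\min\{n,\log(Qn)\})$.
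\end{enumerate}
\end{theorem}

The condition on $Q$ in part (a) cannot be omitted. We have $\Gamma(n,Q)\to n$ as $Q\to\infty$, while Appendix~\ref{app:noLL} proves the following bound.

\begin{proposition}\label{prop:largeQ}
For all $n$ and $Q$, $\Gap(\ROB^\pm)\le\frac{20}{21}n+1$.
\end{proposition}

\paragraph{The instance.} Multiplying all $s_i$ and all $1-w_j$ by one positive number scales every utility by that number. So we may prescribe arbitrary surpluses, and scale them down at the end to make the costs nonnegative.

Fix $\eta\in(0,1/10]$ and integers $K,L\ge1$ and $J\ge0$. Let $\nu(\ell)$ be the exponent of the largest power of $2$ dividing $\ell$. Put
\[
M=\Bigl\lceil\frac{K(H_K+1)}\eta\Bigr\rceil,\quad
\delta=\frac\eta{K+M},\quad
\delta_\ell=\delta\,4^{-\nu(\ell)},\quad
N=L(K+M)+1,\quad R=N+J,
\]
and let $n\ge R+2$. The agents are numbered in the following order.
\begin{itemize}
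\item \emph{Levels} $\ell=1,\dots,L$. Level $\ell$ has $K$ \emph{targets} with surpluses $1,\frac12,\dots,\frac1K$, followed by $M$ \emph{spoilers} with surplus $\delta_\ell$. Their probabilities increase strictly and lie in $[x_\ell,2x_\ell]$.
\item Agent $N$, with $s_N=\eta/N$ and $q_N=\eta/(4BN)$.
\item The \emph{crowd} $N+1,\dots,N+J$, with $s_{N+j}=1/j$ and probability $1$.
\item The \emph{blockers} $R+1,\dots,n$, with surplus $-W$. If $J>0$, their probabilities are $1$. If $J=0$, their probabilities decrease strictly from $1$ to $1/2$.
\end{itemize}
Here $W=s([R])$ is the welfare, $B=W(N+W+3)$, $x_{L+1}=q_N/B$, and $x_\ell=\delta_\ell x_{\ell+1}/2$.

The margins are nonincreasing. Indeed, within level $\ell$ they decrease and lie between $1/x_\ell$ and $\delta_\ell/(2x_\ell)=1/x_{\ell+1}$, and $1/x_{L+1}\ge4B=\mu_N>1$. Also $q_1<\dots<q_N$, and
\begin{equation}\label{eq:mass}
q([N])\le\frac\eta{4B},\qquad
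q(\text{levels below }\ell)\le4(K+M)x_{\ell-1}\le2\eta x_\ell\quad(2\le\ell\le L+1).
\end{equation}

\begin{proposition}\label{prop:bad}
On this instance, every $\bw\in\R^n$ has a PNE with $u_p\le1+15\eta$.
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
The upper bounds follow from Lemma~\ref{lem:uniform}, and Theorem~\ref{thm:best} with equal probabilities gives $\Gap(\ROB^\pm)\ge H_n$. In our instance $LH_K+H_J\le W\le N+H_J$, with $H_0=0$. Since $\sum_{\ell\le L}\nu(\ell)\le L$, its spread is at most
\begin{equation}\label{eq:spread}
\frac1{x_1}\le\frac{4B^2N}\eta\Bigl(\frac8\delta\Bigr)^L .
\end{equation}

(a) Here $\Gamma=(1+o(1))\ln(Qn)$. Fix $\eta$. If $\ln Q\le\eta\ln n$, then $H_n\ge\ln(Qn)/(1+\eta)$. Otherwise, fix $K$ with $H_K\ge(1-\eta)\ln(8/\delta)$, which is possible because $1/\delta=O_\eta(K\ln K)$. Take
\[
L=\Bigl\lfloor\frac{(1-\eta)\ln Q}{\ln(8/\delta)}\Bigr\rfloor,\qquad J=n-N-2 .
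\]
Then $N$ and $W$ are $O_\eta(\ln Q)$, so $J=(1-o(1))n$. The bound \eqref{eq:spread} is $Q^{1-\eta}\,O_\eta(\ln^5Q)$, which is at most $Q$ for large $n$. By Proposition~\ref{prop:bad}, the gap is at least
\[
\frac W{1+15\eta}\ge\frac{(1-\eta)^2\ln Q+\ln n-O_\eta(1)}{1+15\eta}.
\]
As $\eta$ is arbitrary, (a) follows.

(b) Take $\eta=1/10$, $K=1$ and $J=0$. The probabilities are distinct, so $\OPT^\pm=\SW$. For an absolute constant $C\ge e$ and all $L\ge1$, we have $N+2\le CL$ and the spread is at most $C^L$. Take $L=\lfloor\min\{n/C,\ln Q/\ln C\}\rfloor$. If $L\ge1$, then $\SW/\ROB^\pm\ge2L/5$. Otherwise $\min\{n,\ln Q\}$ is bounded, and any instance with distinct probabilities and spread at most $Q$ suffices.

(c) Combine (b) with the lower bound $H_n$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bad}}

Fix $\bw$. We may assume that every PNE has $u_p>0$. In a PNE $S$ the agents' utilities are nonnegative and sum to $s(S)-u_p$. Therefore \emph{no PNE contains a blocker, and in every PNE the agents' utilities sum to at most $W$.}

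Choose $k\in\{0,\dots,R\}$ to maximize $\Phi([k])$. We will find the desired equilibrium in the family
\[
\cF=\bigl\{S:\ [k]\setminus[N]\subseteq S\subseteq[k]\bigr\}.
\]
The first step is to show that $[k]$ nearly maximizes the potential. Let $\phi_t=\max_{S\subseteq[t]}\Phi(S)$.

\begin{lemma}\label{lem:nearmax}
$\phi_n\le\Phi([k])+W(N+W)$.
\end{lemma}

\begin{proof}
A global maximizer of $\Phi$ is a PNE, so $\phi_n=\phi_R$. Also $\phi_0\le\Phi([k])$. Let $t\in[R]$, and let $S\subseteq[t]$ attain $\phi_t$. If $S=[t]$, then $\phi_t\le\Phi([k])$. If $t\notin S$, then $\phi_t=\phi_{t-1}$. Otherwise $S$ is a PNE by Lemma~\ref{lem:prefix}, and $\phi_t-\phi_{t-1}\le\Phi(S)-\Phi(S-t)$. This is the utility of agent $t$, so it is at most $W$.

If $t=N+j$ is in the crowd, the last bound improves to $W/j$. Indeed, $S$ contains all of $N+1,\dots,N+j$, since exchanging $t$ for a missing one would increase $\Phi$. These $j$ agents pay the same amount, so $t$ has the smallest utility among them. Induction on $t$ gives $\phi_R\le\Phi([k])+W(N+H_J)$, and $H_J\le W$.
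\end{proof}

The next lemma takes the place of limited liability. For $D\subseteq[k]$, write $\Delta(D)=P([k])-P([k]\setminus D)$. For $S\subseteq[R+2]$, write $A(S)=P(S)+\phi_n+2W$.

\begin{lemma}[Near Monotonicity]\label{lem:mono}
We have $A\ge0$ and $A([k])\le B$. Every $S\in\cF$ satisfies $A(S)\le2B$ and $\pi(S)\ge-2B$. Moreover, for $S\in\cF$ and $i\in S\cap[N]$,
\begin{align}
p_i(S)&\le p_j(S)+\frac\eta N&&\text{for all $j\in S$ with $i\le j\le N$,}\label{eq:present}\\
p_i(S)&\le2q_i\,\frac{\Delta(D)}{q(D)}+\frac\eta N&&\text{for all nonempty $D\subseteq[k]\setminus S$.}\label{eq:absent}
\end{align}
\end{lemma}

\begin{proof}
We have $A(S)=(\phi_n-\Phi(S))+(s(S)+2W)$, and both terms are nonnegative on subsets of $[R+2]$. Lemma~\ref{lem:nearmax} gives $A([k])\le B$.

Let $b=R+1$ and $b'=R+2$, so that $q_b=1$ and $q_{b'}\ge1/2$. For $S\subseteq[R+1]$ and $i\in[N]\setminus S$, equation \eqref{eq:increment} yields
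\[
A(S+i)=\Bigl(1-\frac{q_i}{q_{b'}}\Bigr)A(S)+\frac{q_i}{q_{b'}}A(S+b')\ge(1-2q_i)A(S).
\]
By \eqref{eq:mass}, $\prod_{i\le N}(1-2q_i)\ge1/2$. So for $S\subseteq S'$ in $\cF$ we have $A(S)\le2A(S')$ and $A(S+b)\le2A(S'+b)$. In particular $A\le2B$ on $\cF$. Since $\pi(S)=A(S+b)-A(S)$, we conclude that
\begin{equation}\label{eq:pimono}
-2B\le\pi(S)\le2A(S'+b)\le2\pi(S')+4B\qquad\text{for all $S\subseteq S'$ in $\cF$.}
\end{equation}

Inequality \eqref{eq:present} follows from \eqref{eq:swap}, the lower bound in \eqref{eq:pimono}, and $4Bq_N=\eta/N$. For \eqref{eq:absent}, add the agents of $D$ to $[k]\setminus D$ one at a time. By \eqref{eq:increment}, $\Delta(D)/q(D)$ is a weighted average of values $\pi(S')$ with $S'\in\cF$ and $S'\supseteq S$. So \eqref{eq:pimono} gives $\pi(S-i)\le2\Delta(D)/q(D)+4B$. Multiply by $q_i$.
\end{proof}

From now on, let $T$ maximize $\Phi$ over $\cF$.

\begin{lemma}\label{lem:TisPNE}
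$T$ is a PNE.
\end{lemma}

\begin{proof}
By the choice of $T$, no agent of $[k]\cap[N]$ gains by deviating. Suppose that $k>N$ and that a crowd member gains by leaving. Then so does agent $k$, who pays the same amount and has the smallest surplus among the working crowd members. Thus $\Phi(T-k)>\Phi(T)\ge\Phi([k])$. For every $S\in\cF$ we have $\pi(S-k)=A(S)-A(S-k)\le2B$, which is below the margin of every agent in $[N]$. So adding the missing agents of $[N]$ to $T-k$, one at a time, does not decrease $\Phi$. This gives $\Phi([k-1])>\Phi([k])$, contrary to the choice of $k$. Hence no agent of $[k]$ gains by deviating.

If $T\ne[k]$, Lemma~\ref{lem:prefix} finishes the proof. If $T=[k]$ and $k<R$, then $\Phi([k+1])\le\Phi([k])$ gives $\pi(T)\ge\mu_{k+1}$, so no later agent gains by joining.

Finally, let $T=[R]$. Let $S$ maximize $\Phi$ among all subsets of $[n]$ that contain the crowd. Suppose that $S$ contains a blocker. He pays at most $-W$, and the crowd members, if there are any, pay the same amount. They do not gain by leaving, so $S$ is a PNE containing a blocker, which is impossible. Hence $S\in\cF$ and $\Phi(S)=\Phi(T)$, so no blocker gains by joining $T$.
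\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bad}]
We bound $\sum_{i\in T}p_i(T)$, using that $p_j(T)\le s_j$ for all $j\in T$. To each agent of $T\cap[N]$ we apply either \eqref{eq:present} or \eqref{eq:absent}. The error terms $\eta/N$ add up to at most $\eta$. We leave them out below, and bound the remainder by $1+14\eta$. If $k=0$ there is nothing to prove.

\medskip\noindent\emph{Case 1: $k\ge N$.} If $j\ge1$ crowd members work, each pays at most $1/j$, so the crowd pays at most $1$. If $N\in T$, then by \eqref{eq:present} the agents of $[N]$ pay at most $Ns_N=\eta$. If $N\notin T$, apply \eqref{eq:absent} with $D=\{N\}$, for which $\Delta(D)\le A([k])\le B$. By \eqref{eq:mass}, the agents of $[N]$ pay at most $2\cdot2\eta x_{L+1}\cdot B/q_N=4\eta$.

\medskip\noindent\emph{Case 2: $k$ lies in level $m$.} Let $\ell$ be the highest level below $m$ that has no spoiler in $T$. If there is none, put $\ell=0$ and omit the last two items below.
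\begin{itemize}
\item \emph{Level $m$ pays at most $1$.} Use \eqref{eq:present} to compare each of its working agents with the last one. If that is the $j$th target, at most $j$ agents pay at most $1/j$ each. If it is a spoiler, the total is at most $(K+M)\delta=\eta$.

\item \emph{The levels strictly between $\ell$ and $m$ pay at most $2\eta$.} Each of them has a working spoiler. By \eqref{eq:present}, an agent in such a level $m-d$ pays at most $\min\{\delta_{m-d},\dots,\delta_{m-1}\}$. Any $d$ consecutive integers include a multiple of $2^{\lfloor\log_2d\rfloor}$. So the total is at most
\[
(K+M)\,\delta\sum_{d\ge1}4^{-\lfloor\log_2d\rfloor}=2\eta .
\]

\item \emph{Level $\ell$ pays at most $4\eta$.} If $\ell\le m-2$, level $\ell+1$ has a working spoiler, and \eqref{eq:present} gives the bound $K\delta\le\eta$. If $\ell=m-1$, let $D$ be the set of spoilers of level $\ell$, and let $[t]$ be the prefix that ends just before $D$. The choice of $k$ gives
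\[
P([k])-P([t])\le s([k]\setminus[t])\le H_K+2\eta .
\]
Since $\pi\ge-2B$ on $\cF$, we also have $P([t])-P([k]\setminus D)\le2B\,q([N])\le\eta$. Thus $\Delta(D)\le H_K+1$. By \eqref{eq:absent}, level $\ell$ pays at most $2\cdot2Kx_\ell\cdot(H_K+1)/(Mx_\ell)\le4\eta$.

\item \emph{The levels below $\ell$ pay at most $8\eta$.} Let $D=\{d\}$, where $d$ is a spoiler of level $\ell$. The choice of $k$ gives $p_k([k])\le s_k\le1$. By \eqref{eq:present} for the set $[k]$, we get $\Delta(D)=p_d([k])\le2$. By \eqref{eq:absent} and \eqref{eq:mass}, the total is at most $2\cdot2\eta x_\ell\cdot2/x_\ell=8\eta$.
\end{itemize}
These four bounds add up to $1+14\eta$.
\end{proof}

\appendix

\section{Omitted Content From Section~\ref{sec:LL}: The Value of the Gap}\label{app:LL}

\begin{proof}[Proof of Proposition~\ref{prop:gamma}]
For $Q=1$ we have $\Gamma=H_n$ and both claims are clear, so let $Q>1$. In this proof $F_k=x_1+\dots+x_k$. Let $\bx$ maximize $h$. We saw that it is nondecreasing, and after scaling we may assume that $x_1=1$.

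\medskip\noindent\emph{The formula.} Suppose that $\bx$ has $u$ entries equal to $1$, then $r$ entries in $(1,Q)$, and then $v$ entries equal to $Q$.\footnote{In \cite[Section 4.3]{BDLPR26} the maximizer is described as having geometric prefix sums throughout. That vector leaves $[1,Q]^n$ when its ratio is below $2$, so the two constant blocks are needed.} We have $\partial_ih=1/F_i-\sum_{k\ge i}x_k/F_k^2$. If $x_i$ and $x_{i+1}$ both lie in $(1,Q)$, then
\[
0=\partial_ih-\partial_{i+1}h=\frac{F_{i-1}}{F_i^2}-\frac1{F_{i+1}} .
\]
Hence $F_{u+j}=u\rho^j$ for $0\le j\le r$ and some $\rho>1$. The middle entries are $u(\rho-1)\rho^j$ for $0\le j<r$, and $h(\bx)$ is the expression in \eqref{eq:formula}. Conversely, each admissible choice of $u,r,v,\rho$ defines a vector in $[1,Q]^n$ with that value.

\medskip\noindent\emph{The upper estimate.} Put $\tau=(\ln Q)/n$ and
\[
\psi(t)=1-(1+t)e^{-t}=\int_0^t\xi e^{-\xi}\,d\xi,
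\qquad\text{so that}\qquad
\frac{\min\{1,t\}^2}{2e}\le\psi(t)\le\frac{t^2}2 .
\]
By concavity, $1-e^{-t}\le\psi(\tau)+e^{-\tau}t$ for all $t$. Let $j\ge1$ be the last index with $F_j\le Q$, and put $d=n-j$. Taking $t=\ln(F_k/F_{k-1})$ for $k=2,\dots,j$ gives
\[
\sum_{k=2}^j\frac{x_k}{F_k}\le(n-d)\psi(\tau)+e^{-\tau}\ln Q=\Lambda-d\,\psi(\tau).
\]
If $d=0$, then $\Gamma\le\Lambda+1$. Otherwise $F_{j+1}>Q$, so the last $d$ terms of $h$ sum to at most $1+\ln(F_n/F_{j+1})\le1+\ln d$. Moreover,
\[
\ln d-d\,\psi(\tau)\le\min\Bigl\{\ln n,\ \ln\frac1{e\,\psi(\tau)}\Bigr\}\le\ln(2V).
\]
Thus $\Gamma\le\Lambda+\ln V+2+\ln2$.

\medskip\noindent\emph{The lower estimate.} Now put $d=\lfloor\min\{n/2,\tau^{-2}\}\rfloor$, $j=n-d$ and $\sigma=(\ln Q)/j\le2\tau$. Take $x_k=e^{\sigma\min\{k,j\}}$, and let $t_k=\sum_{i=0}^{k-1}e^{-\sigma i}$. For $k\le j$,
\[
\frac{x_k}{F_k}=\frac1{t_k}=1-e^{-\sigma}+\frac{t_{k+1}-t_k}{t_k}\ge1-e^{-\sigma}+\ln\frac{t_{k+1}}{t_k}.
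\]
So the first $j$ terms of $h$ sum to at least $j(1-e^{-\sigma})+\ln t_j$. The last $d$ terms sum to
\[
\sum_{i=1}^d\frac1{t_j+i}\ge\ln\frac{t_j+d+1}{t_j+1}\ge\ln\frac{d+2}{2t_j}\ge\ln\frac V{4t_j}.
\]
The derivative of $\xi\mapsto\xi(1-Q^{-1/\xi})$ is $\psi((\ln Q)/\xi)$, which is at most $2\tau^2$ on $[j,n]$. Therefore $j(1-e^{-\sigma})\ge\Lambda-2d\tau^2\ge\Lambda-2$, and $\Gamma\ge\Lambda+\ln V-2-\ln4$.
\end{proof}

\section{Omitted Content From Section~\ref{sec:noLL}: Very Large Spread}\label{app:noLL}

\begin{proof}[Proof of Proposition~\ref{prop:largeQ}]
Sort the agents by nonincreasing margin and put $Z=\UA$. By Lemma~\ref{lem:uniform}, every $s_j$ is at most $Z$. Call agent $j$ \emph{heavy} if $s_j\ge\frac45Z$. By the same lemma, a heavy agent satisfies
\[
q_j\ge\tfrac45F_j\qquad\text{and}\qquad\tfrac45Z\le\mu_jF_j\le Z .
\]
If no three consecutive agents are heavy, then $\SW\le(n-\frac15\lfloor n/3\rfloor)Z\le(\frac{20}{21}n+1)Z$, and we are done.

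Otherwise let $k-1$, $k$ and $k+1$ be heavy. The contract
\[
w_j=1-\frac Z{4F_k}-\frac{(j-1)Z}{2F_{k-1}F_k}
\qquad\text{has prices}\qquad
\pi(S)=\frac Z{4F_k}+\frac{Z\,q(S)}{2F_{k-1}F_k}.
\]
Agents after $k$ have margin at most $Z/F_{k+1}\le Z/(5F_k)$, so they work in no equilibrium. Given this, agent $k$ faces a price of at most $3Z/(4F_k)<\mu_k$. Each earlier agent faces a price of at most $3Z/(4F_{k-1})<\mu_{k-1}$. So $[k]$ is the only equilibrium, and
\[
u_p=\frac Z4+\frac Z{2F_{k-1}F_k}\sum_{i\le k}q_i(F_k-q_i)\ge\frac Z4+\frac{Zq_k}{F_k}\ge\frac{21}{20}Z .
\]
Since $\SW\le nZ$, the claim follows.
\end{proof}

\end{document}
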